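\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\def\C{{\mathbb C}}
\def\e{\varepsilon}
\def\dbar{\bar\partial}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title[A uniqueness theorem for Cauchy integrals]
{An elementary proof of a uniqueness theorem for Cauchy integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\mu$ be a finite complex measure in the plane without atoms. Melnikov,
Poltoratski and Volberg proved that $\mu=0$ if the principal value of its Cauchy
integral vanishes $|\mu|$-almost everywhere and its Cauchy maximal function is
$|\mu|$-integrable. We obtain this theorem from one pointwise inequality between two
smooth convolutions. The proof needs no exceptional sets of zero area and no
uniqueness theorem for Cauchy potentials. It also shows that the two hypotheses can
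be replaced by convergence to zero in the sense of distributions.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns measures in the plane that are annihilated by their own Cauchy
integrals. Write $M$ for the space of finite complex Borel measures on $\C$,
$M_c$ for the subspace of continuous (atomless) ones, and $m_2$ for area. The
truncated Cauchy integrals of $\mu\in M$ and their principal value are
$$
C^\mu_\e(z)=\int_{|s-z|>\e}\frac{d\mu(s)}{s-z},
\qquad
C^\mu(z)=\lim_{\e\to0}C^\mu_\e(z),
$$
the latter being defined wherever the limit exists.

Does the condition $C^\mu=0$, $|\mu|$-a.e., force $\mu=0$? A point mass shows that
one should ask this only for $\mu\in M_c$. Tolsa and Verdera \cite{TV} gave an
affirmative answer for measures absolutely continuous with respect to $m_2$, and for
measures with linear growth and finite Menger curvature. Melnikov, Poltoratski and
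Volberg \cite{MPV} observed that the answer is negative in general, the arcsine
distribution on $[-1,1]$ being a counterexample. They called such counterexamples
{\it reflectionless}. Their main result, Theorem \ref{main} below, says that the
answer is affirmative as soon as $\sup_\e|C_\e^\mu|$ is $|\mu|$-integrable.

The proof in \cite{MPV}, which is the only one we know of, integrates $C^\mu_\e$
against the singular weight $1/(t-z)$ and symmetrizes. To justify the passage to
the limit, two sets of points $z$ of zero area are discarded. The outcome is the
identity
\begin{equation}\label{quad}
[C^\mu]^2=2\,C^{C^\mu d\mu}\qquad m_2\text{-a.e.}
\end{equation}
One then invokes the classical theorem that a measure is determined by the
$m_2$-a.e.\ values of its Cauchy potential, see \cite{Gam}.

That proof is not long, and we keep its central idea, which is that symmetrization
produces a square. The simplification comes from replacing the singular weight by a
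bounded smooth one, chosen so that the error is again controlled by a square. This
gives the inequality of Lemma \ref{ineq} at every point of the plane, and the
theorem follows from it by one differentiation. The exceptional sets, the identity
\eqref{quad} and the classical uniqueness theorem all drop out. Every integrand in
the argument that depends on the weight is bounded, and only standard facts of
integration theory are used.

Several ingredients have been used before. The weight $\bar z/(|z|^2+r^2)$ and the
formula for its $\dbar$-derivative are a classical way to regularize $1/z$, common
in random matrix theory, see \cite{BS}. The weak definition of singular integrals by
symmetrization goes back at least to Mattila and Verdera \cite{MV}. Jaye and Nazarov
\cite{JN} apply it to reflectionless measures and use a version of \eqref{quad} off
the support. Mart\'{\i}nez-Finkelshtein and Rakhmanov \cite[Lemma 5.1]{MR} derive
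equations similar to \eqref{quad} for critical measures of the logarithmic energy by
cutting off a singular weight near its pole; see also \cite{KS}. We have not found
Lemma \ref{ineq}, or this route to the theorem, in the literature.

Section \ref{proof} contains the entire proof. In Section \ref{weak}, which is not
needed for it, we weaken the hypotheses and recover \eqref{quad} from the same
computation.

\section{Measures with an integrable maximal function}\label{proof}

For $\mu\in M$ put $C^\mu_*=\sup_{\e>0}|C^\mu_\e|$. Here is the statement to be
proved.

\begin{theorem}[{\cite[Theorem 2.1]{MPV}}]\label{main}
Suppose that $\mu\in M_c$, that $C^\mu_*\in L^1(|\mu|)$, and that $C^\mu_\e\to0$ at
$|\mu|$-almost every point as $\e\to0$. Then $\mu=0$.
\end{theorem}

We begin with an inequality for the bounded smooth kernels
$$
k_r(z)=\frac{\bar z}{|z|^2+r^2},\qquad p_r(z)=\frac{r}{|z|^2+r^2},\qquad r>0.
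$$

\begin{lemma}\label{ineq}
If $\mu\in M_c$ and $C^\mu_\e\to0$ in $L^1(|\mu|)$, then for every $r>0$
\begin{equation}\label{key}
|k_r*\mu|\le p_r*|\mu|\qquad\text{everywhere in }\C.
\end{equation}
\end{lemma}

\begin{proof}
Translating $\mu$, we need only check \eqref{key} at the origin. Write $k=k_r$ and
$p=p_r$. For $s\ne t$,
\begin{equation}\label{alg}
k(s)k(t)+\frac{k(s)-k(t)}{s-t}=\frac{\bar s-\bar t}{s-t}\;p(s)p(t),
\end{equation}
because after clearing denominators this reads
$$
\bar s\,\bar t\,(s-t)+\bar s\,(|t|^2+r^2)-\bar t\,(|s|^2+r^2)=r^2(\bar s-\bar t).
$$
Integrate \eqref{alg} against $d\mu(s)\,d\mu(t)$ over $\{|s-t|>\e\}$. By Fubini's
theorem, each of the terms $k(s)/(s-t)$ and $-k(t)/(s-t)$ contributes
$-\int k\,C^\mu_\e\,d\mu$. The right side of \eqref{alg} has modulus $p(s)p(t)$, so
\begin{equation}\label{eps}
\bigg|\iint_{|s-t|>\e}k(s)k(t)\,d\mu(s)\,d\mu(t)-2\int k\,C^\mu_\e\,d\mu\bigg|
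\le\Big(\int p\,d|\mu|\Big)^2 .
\end{equation}
Let $\e\to0$. As $\mu$ has no atoms, the diagonal is $|\mu|\times|\mu|$-null, and the
double integral tends to $(\int k\,d\mu)^2$. The integral of $k\,C^\mu_\e$ tends to
zero by hypothesis. Hence $|\int k\,d\mu|\le\int p\,d|\mu|$, which is \eqref{key} at
the origin, since $k$ is odd and $p$ is even.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By dominated convergence $C^\mu_\e\to0$ in $L^1(|\mu|)$, so \eqref{key} holds. Direct
computation gives
$$
\int p_r^{3/2}\,dm_2=2\pi\sqrt r,\qquad
\dbar k_r=p_r^2,\qquad
\int p_r^2\,dm_2=\pi .
$$
By the first formula, \eqref{key} and Minkowski's inequality,
$$
\|k_r*\mu\|_{L^{3/2}(m_2)}\le|\mu|(\C)\,\|p_r\|_{L^{3/2}(m_2)}\to0
\qquad\text{as } r\to0 .
$$
Therefore $k_r*\mu$ tends to zero in the sense of distributions, and so does its
derivative $\dbar(k_r*\mu)=p_r^2*\mu$. But $p_r^2(z)=r^{-2}p_1^2(z/r)$ is $\pi$ times
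an approximate identity, so $p_r^2*\mu\to\pi\mu$. Thus $\mu=0$.
\end{proof}

\noindent{\bf Remarks.}
1) The maximal function served only to give convergence in $L^1(|\mu|)$. So we have
also proved \cite[Theorem 2.3]{MPV}, where this convergence is the hypothesis. In
\cite{MPV} that version requires an additional argument in weak $L^2(m_2)$.

\smallskip
2) For $r=0$, formula \eqref{alg} is the three-term identity for the Cauchy kernel
used in \cite{MPV}. The reason it survives for $r>0$ is that
$$
Q(t):=\begin{pmatrix}t&r\\-r&\bar t\end{pmatrix}
\quad\text{has inverse}\quad
\begin{pmatrix}k_r(t)&-p_r(t)\\p_r(t)&\overline{k_r(t)}\end{pmatrix},
$$
and \eqref{alg} is the upper left entry of the resolvent identity
$$
Q(s)^{-1}-Q(t)^{-1}=Q(s)^{-1}\big(Q(t)-Q(s)\big)Q(t)^{-1},
$$
divided by $s-t$. The matrix $Q^{-1}$ is the quaternionic resolvent of random matrix
theory, see \cite{BS}.

\section{Weak limits of truncated integrals}\label{weak}

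Since the weight $k_r$ is smooth, the argument applies when the measures
$C^\mu_\e\,d\mu$ converge only as distributions. Neither principal values nor bounds
on $C^\mu_\e$ have to be assumed.

\begin{theorem}\label{distr}
Let $\mu\in M_c$ and $\nu\in M$, and suppose that
$$
\lim_{\e\to0}\int\phi\,C^\mu_\e\,d\mu=\int\phi\,d\nu
\qquad\text{for all }\phi\in C_0^\infty(\C).
$$

{\rm 1)} If $\nu=0$, then $\mu=0$.

{\rm 2)} In general, $[C^\mu(z)]^2=2C^\nu(z)$ at each point $z$ where
$\int|t-z|^{-1}\,d(|\mu|+|\nu|)(t)$ is finite, and hence $m_2$-a.e.
\end{theorem}

\begin{proof}
For a bounded Lipschitz function $f$, Fubini's theorem and dominated convergence give,
as in Lemma \ref{ineq},
\begin{equation}\label{sym}
\lim_{\e\to0}\int f\,C^\mu_\e\,d\mu
=-\frac12\iint_{s\ne t}\frac{f(s)-f(t)}{s-t}\,d\mu(s)\,d\mu(t).
\end{equation}
Take $\chi\in C_0^\infty(\C)$ with $\chi(0)=1$. The test functions
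$f_n(t)=\chi(t/n)k_r(t)$ converge to $k_r$ pointwise, and their suprema and Lipschitz
constants are bounded in $n$. For $f=f_n$ the right side of \eqref{sym} equals
$\int f_n\,d\nu$. By dominated convergence, for $f=k_r$ it equals $\int k_r\,d\nu$.
Inequality \eqref{eps} holds for every finite measure. Letting $\e\to0$ there, and
translating both measures, we obtain
\begin{equation}\label{gen}
\big|(k_r*\mu)^2+2\,k_r*\nu\big|\le(p_r*|\mu|)^2\qquad\text{everywhere in }\C.
\end{equation}

If $\nu=0$ this is \eqref{key}, which was shown above to imply $\mu=0$. For part 2),
note that $|k_r(w)|$ and $p_r(w)$ are at most $1/|w|$, while $k_r(w)\to1/w$ and
$p_r(w)\to0$ as $r\to0$, for $w\ne0$. At a point $z$ as in the statement, therefore,
$k_r*\mu\to-C^\mu$, $k_r*\nu\to-C^\nu$ and $p_r*|\mu|\to0$, and \eqref{gen} gives the
identity. Almost every $z$ is such a point, because $1/|w|$ is locally integrable.
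\end{proof}

\noindent{\bf Remark.} If $\mu\in M_c$, $C^\mu_*\in L^1(|\mu|)$ and $C^\mu$ exists
$|\mu|$-a.e., then the hypothesis holds with $d\nu=C^\mu d\mu$. Part 2) is then the
identity \eqref{quad}, that is, \cite[Theorem 2.2]{MPV}.

\medskip
\noindent{\bf Example.} The measure $d\mu=\pi^{-1}(1-x^2)^{-1/2}dx$ on $[-1,1]$ is
reflectionless, and $C^\mu_*$ belongs to weak $L^1(\mu)$, see \cite[Section 5]{MPV}.
Formula \eqref{sym} shows why it escapes Theorem \ref{distr}. For a test function
equal to $t$ on $[-1,1]$ it gives $\int t\,C^\mu_\e(t)\,d\mu(t)\to-1/2$. So the
measures $C^\mu_\e\,d\mu$ do not tend to zero as distributions, although their
densities tend to zero $\mu$-a.e.

\end{document}
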